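\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\title[Long-range scattering with slowly decaying hopping]{Long-range scattering for discrete Schr\"odinger operators with slowly decaying hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

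\begin{document}
\begin{abstract}
We study long-range scattering for difference operators on $\Z^d$ whose symbol has limited smoothness. For potentials of order $\jap{x}^{-\e}$, $0<\e<1$, we construct time-independent modifiers and prove that the modified wave operators exist and are complete if the symbol belongs to the Besov space $B^{2/(1+\e)}_{\infty,2}$. In particular, it suffices that the hopping kernel has a finite moment of order $2/(1+\e)$. For $d\geq2$ we show that both indices of the Besov space, as well as the order of the moment, are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\ell^2(\Z^d)$, $d\geq1$, and let
\[
H_0u[x]=\sum_{y\in\Z^d}f[y]u[x-y],\qquad H=H_0+V,
\]
where $V$ is a real potential. Tadano \cite{T1} proved the existence and completeness of modified wave operators for long-range $V$ and rapidly decreasing $f$. Our purpose is to determine how much such a theorem really requires of $f$.

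Let $Fu(\xi)=(2\pi)^{-d/2}\sum_xe^{-ix\cdot\xi}u[x]$, $\xi\in\T^d=\R^d/2\pi\Z^d$, and write $g(D)=F^*gF$. Then $H_0=h_0(D)$ with $h_0(\xi)=\sum_xe^{-ix\cdot\xi}f[x]$. Throughout, $h_0$ is real-valued and continuous. We set $\jap x=(1+|x|^2)^{1/2}$ and fix
\[
0<\e<1,\qquad s=\frac{2}{1+\e}\in(1,2).
\]

\begin{ass}\label{ass}
$V=V_L+V_S$, where $V_L\in C^\infty(\R^d;\R)$, $V_S:\Z^d\to\R$, and
\[
|\partial^\alpha V_L(x)|\leq C_\alpha\jap{x}^{-|\alpha|-\e}\quad(\alpha\in\Z_+^d),\qquad
\int_0^\infty\sup_{|x|\geq r}|V_S[x]|\,dr<\infty .
\]
\end{ass}

To measure the smoothness of $h_0$, fix a radial $\vartheta\in C_c^\infty(\R^d;[0,1])$ with $\vartheta(y)=1$ for $|y|\leq1$ and $\vartheta(y)=0$ for $|y|\geq2$. Let $\Pi_\lambda$ multiply the Fourier coefficient at $y\in\Z^d$ by $\vartheta(y/\lambda)$, and let $\Delta_j=\Pi_{2^j}-\Pi_{2^{j-1}}$ for $j\geq0$. The Besov space $B^\sigma_{\infty,q}$ on $\T^d$ is defined by the norm
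\[
\|h\|_{\sigma,q}^q=\Big|\int h\,d\xi\Big|^q+\sum_{j\geq0}\big(2^{j\sigma}\|\Delta_jh\|_\infty\big)^q ,
\]
with the usual change for $q=\infty$. For non-integer $\sigma>0$, $B^\sigma_{\infty,\infty}$ is the H\"older space $C^\sigma$. The moment $|h_0|_\sigma:=\sum_x\jap x^\sigma|f[x]|$ satisfies $\|h_0\|_{\sigma,q}\leq C|h_0|_\sigma$ for all $q\geq1$ and $\sigma>0$.

We call $\xi\in\T^d$ \emph{regular} if $h_0$ coincides near $\xi$ with a function in $B^s_{\infty,2}$ and $\nabla h_0(\xi)\neq0$. The set of thresholds is the compact set
\[
\mathcal T=\{h_0(\xi)\mid\xi\text{ is not regular}\}.
\]
If $h_0\in B^s_{\infty,2}$, this is just the set of critical values of $h_0$. As in \cite{IK,T1}, we look for a modifier of the form
\begin{equation}\label{J}
Ju[x]=(2\pi)^{-d/2}\int_{\T^d}e^{i\varphi(x,\xi)}Fu(\xi)\,d\xi .
\end{equation}
We denote spectral measures by $E_{H_0}$ and $E_H$, and the continuous and absolutely continuous subspaces of $H$ by $\HH_{\rm c}(H)$ and $\HH_{\rm ac}(H)$. Our first result is the following.

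\begin{thm}\label{main}
Under Assumption \ref{ass}, there are real Borel functions $\varphi(x,\xi)$ and $S(t,\xi)$ such that, for every Borel set $\Gamma\Subset\R\setminus\mathcal T$, the operator $JE_{H_0}(\Gamma)$ is bounded and the limits
\[
W^\pm=\slim_{t\to\pm\infty}e^{itH}Je^{-itH_0}E_{H_0}(\Gamma)
=\slim_{t\to\pm\infty}e^{itH}e^{-iS(t,D)}E_{H_0}(\Gamma)
\]
exist and agree. They have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Intertwining: $HW^\pm=W^\pm H_0$.
\item Isometry: $\|W^\pm u\|=\|E_{H_0}(\Gamma)u\|$.
\item Completeness: $\Ran W^\pm=E_H(\Gamma)\HH_{\rm ac}(H)=E_H(\Gamma)\HH_{\rm c}(H)$.
\item Asymptotic momentum: for all $g\in C(\T^d)$,
\[
\slim_{t\to\pm\infty}e^{itH}g(D)e^{-itH}W^\pm=W^\pm g(D).
\]
\end{enumerate}
Moreover, $H$ has finitely many eigenvalues in $\Gamma$, counted with multiplicity.
\end{thm}

Property iv) says that $W^\pm u$ has the momentum of $u$ at $t=\pm\infty$. It is automatic for every modifier $e^{-iS(t,D)}$. It is also automatic for every bounded $J$ such that the commutators $[J,g(D)]$ are compact, which is the case for Isozaki--Kitada modifiers. The next theorem therefore rules out all these constructions at once.

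Let $X$ be the Fr\'echet space of real functions $h_0$ such that $\|h_0\|_{s,q}<\infty$ for all $q>2$ and $|h_0|_\sigma<\infty$ for all $\sigma<s$.

\begin{thm}\label{sharp}
Let $d\geq2$ and $V[x]=\jap x^{-\e}$. For all $h_0$ in a residual subset of $X$, the function $h_0$ is non-constant, its set $\mathcal T_0$ of critical values has measure zero, and the following holds for every Borel set $\Gamma\Subset\R\setminus\mathcal T_0$ and either sign. If a bounded operator $W^\pm=W^\pm E_{H_0}(\Gamma)$ satisfies {\rm i)} and {\rm iv)}, then $W^\pm=0$.
\end{thm}

Combining the two theorems, we obtain the exact range.

\begin{cor}
Let $d\geq2$, $\sigma>1$ and $1\leq q\leq\infty$. Consider the statement that the conclusion of Theorem \ref{main} holds away from the critical values of $h_0$, for every $V$ satisfying Assumption \ref{ass}.
\begin{enumerate}
\item It is true for all real $h_0\in B^\sigma_{\infty,q}$ if and only if $\sigma>\frac2{1+\e}$, or $\sigma=\frac2{1+\e}$ and $q\leq2$.
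\item It is true for all real $h_0$ with $\sum_x\jap x^\sigma|f[x]|<\infty$ if and only if $\sigma\geq\frac2{1+\e}$.
\end{enumerate}
\end{cor}

\begin{rem}
Our phase $\varphi$ is only piecewise smooth in $\xi$. It is built from a regularized Hamilton--Jacobi equation and is not an exact solution of the eikonal equation. We do not claim optimality for $d=1$. Potentials with $\e=1$ are covered, by lowering $\e$, when $h_0\in C^\sigma$ for some $\sigma>1$; the endpoint $\e=\sigma=1$ is not treated. If $h_0$ is not smooth, $\mathcal T$ may have positive measure, and we say nothing about energies in $\mathcal T$.
\end{rem}

\begin{exs}
i) If $\sum_x|x|^2|f[x]|<\infty$, Theorem \ref{main} applies for every $\e$, with $\mathcal T$ the set of critical values. This includes the operators of \cite{T1}, without the condition on the Hessian of $h_0$ imposed there.

ii) For the fractional Laplacian $h_0=(\sum_j(2-2\cos\xi_j))^\alpha$, $\alpha>0$, the theorem applies with $\mathcal T=\{(4k)^\alpha\mid 0\leq k\leq d\}$.
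\end{exs}

Modified wave operators on $\Z^d$ were constructed by Nakamura \cite{N}. Completeness was proved in \cite{T1}, and then for the hexagonal and general lattices in \cite{T2,T3}. The paper \cite{T3} needs no condition on the Hessian and allows a short-range part. In all of these works the kernel is rapidly decreasing. On $\R^d$, low regularity has been studied on the side of the potential (\cite{H,DG,IS}), and fractional Laplacians are treated in \cite{Ki}. For lattice operators with slowly decaying kernels, see \cite{KPST} for spectra and dynamics and \cite{At} for short-range scattering for fractional Laplacians.

The relevant length at time $t$ is $L=t^{1/s}$. Fourier modes of $h_0$ of order $L$ produce a phase of size $tL^{-s}=1$, and the curvature of $V_L$ on that scale produces a phase of size $t\cdot t^{-2-\e}L^2=1$. We smooth $h_0$ at this scale, in the way H\"ormander \cite{H} smooths the potential. We then pass to a time-dependent potential and control $x-\nabla_\xi S(t,D)$, following Sigal \cite{Sig} and \cite[Chapters 3, 4]{DG}; the reduction uses the Enss method \cite{E}. For $h_0\in B^s_{\infty,2}$ the smoothing error need not be integrable in time. The main new step is to show that it nevertheless acts only through its square. The compactness argument there uses averaged differences, as is done for continuity equations in \cite{BJ}. In the other direction, we show that an oscillation of $h_0$ of relative size $\gamma$ reduces the $L^1$ norm of the scattered wave in momentum space by a factor $1-c\gamma^2$. The resulting dichotomy resembles those of Kakutani \cite{Ka} and Carleson \cite{C}, and the category argument is in the spirit of \cite{Sim}.

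Section \ref{sec2} collects the preliminaries. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec3} and \ref{sec4}. Appendix \ref{appA} constructs $S$, and Appendix \ref{appB} contains the remaining proofs.

\section{Preliminaries}\label{sec2}

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Inner products are linear in the first entry. For a parameter $a>0$ and $t\geq1$ we set
\[
V_t(x)=V_L(x)\big(1-\vartheta(2x/(at))\big),
\]
so that $V_t=V_L$ for $|x|\geq at$. Then $|\partial_t^k\partial_x^\alpha V_t|\lesssim(t+|x|)^{-\e-k-|\alpha|}$. Decomposing $V_t$ into pieces supported in $|x|\asymp2^nt$ and rescaling, we get
\begin{equation}\label{Vhat}
V_t(x)=\int_{\R^d}e^{ix\cdot\eta}\hat V_t(\eta)\,d\eta,\qquad\int|\eta|^k|\hat V_t(\eta)|\,d\eta\lesssim t^{-\e-k}\quad(k\geq0).
\end{equation}
In particular, for Lipschitz $g$,
\begin{equation}\label{Vcomm}
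\|[V_t,g(D)]\|\lesssim t^{-1-\e}\operatorname{Lip}(g).
\end{equation}
For real continuous $h$, let $U_h(t)$ be the propagator of $h(D)+V_t$ with $U_h(1)=I$.

Let $h\in B^s_{\infty,2}$ be real and $v=\nabla h$. We put
\[
L=L(t)=t^{1/s},\qquad\theta=1-\tfrac s2,\qquad\delta=\tfrac1{10}\min(\theta,s-1),
\]
and note that $L^2=t^{1+\e}$ and $\theta\leq\e$. Define
\[
\kappa=\kappa(t)=\sum_{j\geq0}\big(2^{js}\|\Delta_jh\|_\infty+2^{-j}\big)\min\big(t2^{-js},2^{js}/t\big)^\delta .
\]
By Young's inequality, and directly from the definition,
\begin{equation}\label{kappa}
\int_1^\infty\kappa^2\frac{dt}t<\infty,\qquad\kappa(t)\to0,\qquad\kappa(t)\leq\max(t/\tau,\tau/t)^\delta\kappa(\tau).
\end{equation}
In particular $\kappa\gtrsim t^{-\delta}$, so that
\begin{equation}\label{kappa2}
L/t\lesssim\kappa,\qquad t^{-\e}\lesssim\kappa^2,\qquad\kappa L^{\theta/2}\gtrsim1 .
\end{equation}
Also $\exp(C\int_\tau^t\kappa(t')\,dt'/t')\lesssim(t/\tau)^\delta$ for every $C$ and $t\geq\tau$. Hence Gronwall's lemma gives, for $y\geq0$ and $p\geq1$, uniformly in $T\geq1$,
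\begin{equation}\label{gron}
y'\lesssim\frac\kappa t(y+L^p)\ \text{ for }t\geq T\quad\Longrightarrow\quad y(t)\lesssim(t/T)^\delta y(T)+\kappa L^p .
\end{equation}

We split $h=h_t+r_t$, where $h_t=\Pi_{L(t)}h$. Since
\[
\|\Delta_jh\|_\infty\leq\frac\kappa t\,(L/2^j)^s\max(2^j/L,L/2^j)^{s\delta},
\]
Bernstein's inequality and summation in $j$ give
\begin{align}
\|\partial^\beta r_t\|_\infty&\lesssim\kappa L^{|\beta|}/t&&(|\beta|\leq1),\label{rt}\\
\|\partial_t^k\partial^\beta h_t\|_\infty&\lesssim\kappa L^{|\beta|}/t^{1+k}&&(|\beta|\geq2\text{ or }k\geq1),\label{ht}
\end{align}
and $[\nabla h_t]_{1-\theta}\lesssim\kappa L^{2-\theta}/t$, where $[\cdot]_{1-\theta}$ is the H\"older seminorm.

The following two propositions are proved in Appendices \ref{appA} and \ref{appB}, respectively.

\begin{prop}\label{HJ}
There are $T_0\geq1$ and a real $S\in C^\infty([T_0,\infty)\times\T^d)$ solving
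\begin{equation}\label{HJeq}
\partial_tS=h_t(\xi)+V_t(\nabla_\xi S)
\end{equation}
such that, uniformly in $\xi$,
\begin{gather}
|\partial_\xi^\beta S|\lesssim\kappa L^{|\beta|}\quad(|\beta|\geq2),\qquad
|\partial_t^k\partial_\xi^\beta S|\lesssim L^{|\beta|-k}\quad(k+|\beta|\geq2),\label{S1}\\
\partial_tS=h+O(t^{-\e}),\qquad\partial_t\nabla_\xi S=v+O(\kappa).\label{S2}
\end{gather}
The vector field $b=(\nabla V_t)(\nabla_\xi S)$ on $\T^d$ satisfies
\begin{equation}\label{b}
\|b\|_\infty\lesssim t^{-1-\e},\qquad\|\nabla b\|_\infty\lesssim\kappa/t,\qquad[b]_{1-\theta}\lesssim\kappa L^{-\theta}/t .
\end{equation}
\end{prop}

\begin{prop}\label{Jprop}
Let $Q$ be a closed cube of side less than $1$ on which $\partial_1h>0$, and write $x=(x_1,x')$. There are $X_0>0$ and a real smooth function $\Psi$ on $[X_0,\infty)\times Q$ such that
\[
J_Qu[x]=1_{\{x_1\geq X_0\}}(2\pi)^{-d/2}\int_Qe^{i(\Psi(x_1,\xi)+x'\cdot\xi')}Fu(\xi)\,d\xi
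\]
is bounded on $\HH$ and, whenever $\supp Fu\subset Q$,
\[
\lim_{t\to+\infty}\|J_Qe^{-ith(D)}u-e^{-iS(t,D)}u\|=0,\qquad\lim_{t\to-\infty}\|J_Qe^{-ith(D)}u\|=0 .
\]
\end{prop}

In the rest of this section we compare $e^{-itH}$ with $U_h(t)$. Here we only need $h\in C^s$. The next lemma is also proved in Appendix \ref{appB}.

\begin{lem}\label{comm}
Let $G$ be bounded on $\R^d$ together with its derivatives of order at most $2$, and let $g\in C^\sigma(\T^d)$. Then, for $r\geq1$,
\begin{align*}
\|[g(D),G(x/r)]\|&\lesssim r^{-\sigma}&&\text{if }0<\sigma<1,\\
\|i[g(D),G(x/r)]-r^{-1}(\nabla G)(x/r)\cdot(\nabla g)(D)\|&\lesssim r^{-\sigma}&&\text{if }1<\sigma<2 .
\end{align*}
\end{lem}

\begin{prop}\label{red}
Let $\Gamma$ be compact. Let $h\in C^s$ be real, and suppose that $h=h_0$ and $v=\nabla h\neq0$ near $h_0^{-1}(\Gamma)$. Then $H$ has finitely many eigenvalues in $\Gamma$, counted with multiplicity. Furthermore, there are operators $0\leq\Phi(t)\leq1$ with $\supp F\Phi(t)u\subset\{h=h_0\}$ for all $u$, such that the following hold as $t\to+\infty$.
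\begin{enumerate}
\item $U_h(t)^*\Phi(t)e^{-itH}$ and $e^{itH}\Phi(t)U_h(t)$ converge strongly, provided $a$ is small enough.
\item $(1-\Phi(t))e^{-itH}u\to0$ for $u\in E_H(\Gamma)\HH_{\rm c}(H)$.
\item $(1-\Phi(t))e^{-iS(t,D)}u\to0$ for $u\in\Ran E_{H_0}(\Gamma)$, if $S$ is real and smooth and $\nabla_\xi S/t\to v$ uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
Choose finitely many real $g_n\in C^\infty(\T^d)$ with $\sum g_n^2\leq1$, with equality near $h_0^{-1}(\Gamma)$. We take their supports in $\{h=h_0\}$ and so small that, for some unit vectors $e_n$ and some $c>0$,
\begin{equation}\label{cone}
2\inf_{\supp g_n}e_n\cdot v-\sup_{\supp g_n}|v|\geq3c .
\end{equation}
Let $\chi$ vanish on $(-\infty,2]$, equal $1$ on $[3,\infty)$, and satisfy $\chi'=\chi_1^2$ with real $\chi_1\in C_c^\infty(\R)$. With $y=x/r$, set
\[
\rho_n^\pm(y)=\jap y\pm2e_n\cdot y,\qquad\Phi_n^\pm(r)=g_n(D)\chi(\rho_n^\pm(y))g_n(D).
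\]
The function $\chi(\rho_n^\pm)$ has bounded derivatives and vanishes for $|y|<1/3$. On $\supp\chi_1(\rho_n^\pm)$ we have $y\cdot\nabla\rho_n^\pm=\rho_n^\pm-\jap y^{-1}\in[1,3]$. In particular $\Phi_n^\pm(r)$ decreases in $r$, and it tends strongly to $0$ as $r\to\infty$.

\underline{Step 1}: Monotonicity. We omit $n$ and the superscript of $\rho$, and abbreviate $g=g(D)$ and $\chi_1=\chi_1(\rho)$. For $0\leq c'\leq c$, Lemma \ref{comm} with $\sigma=s$ and $\sigma=s-1$ gives
\begin{gather*}
\pm i[h(D),\Phi^\pm]+c'\partial_r\Phi^\pm=M^\pm(r)+O(r^{-s}),\\
rM^\pm(r)=\chi_1g\Big(2e\cdot v(D)\pm\re\Big(\frac y{\jap y}\cdot v(D)\Big)-3c\Big)g\chi_1+g\chi_1^2(3c-c'y\cdot\nabla\rho)g .
\end{gather*}
Here $M^\pm(r)\geq0$ by \eqref{cone}. Next, $(H_0-h(D))g=0$ and $1_{\{|x|<r/6\}}g\chi(\rho)=O(r^{-2})$. Thus, if $\tilde V$ is uniformly bounded and equals $V_L$ for $|x|\geq r/6$, then
\begin{equation}\label{replace}
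\|(H-h(D)-\tilde V)\Phi^\pm(r)\|\lesssim\omega(r):=r^{-s}+r^{-1-\e}+\sup_{|x|\geq r/6}|V_S[x]|,
\end{equation}
and $\omega$ is integrable on $[1,\infty)$. Take for $\tilde V$ the function $V_r$ with $a=1/6$ and use \eqref{Vcomm}. This gives
\begin{equation}\label{mono}
\pm i[H,\Phi^\pm]+c'\partial_r\Phi^\pm=M^\pm(r)+O(\omega(r)).
\end{equation}
Hence, for $u(t)=e^{-itH}u$ with $\|u\|=1$ and for $\tau\geq0$,
\begin{equation}\label{mono2}
(\Phi^\pm(R)u(t),u(t))\leq(\Phi^\pm(R+c\tau)u(t\pm\tau),u(t\pm\tau))+\omega_1(R),
\end{equation}
where $\omega_1(R)=C\int_R^\infty\omega(r)\,dr$.

\underline{Step 2}: Proof of (1). Set $\Phi(t)=\sum_n\Phi_n^+(ct/2)$, and let $a\leq c/12$. Let $H_1=H$ and $H_2=h(D)+V_t$, with propagators $U_1$ and $U_2$. By \eqref{replace} and \eqref{mono}, the four operators $\Phi'+i(H_j\Phi-\Phi H_k)$ are all equal to one operator $M(t)\geq0$, up to terms integrable in norm. The cases $j=k$ give $\int^\infty\|M(t)^{1/2}U_j(t)u\|^2dt\lesssim\|u\|^2$. The cases $j\neq k$ and the Schwarz inequality then give (1).

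\underline{Step 3}: Proof of (2). Since $V$ is compact, so is $\gamma(H)-\gamma(H_0)$ for continuous $\gamma$. Therefore $(1-\sum g_n(D)^2)E_H(\Gamma)$ is compact. Also $\chi(\rho_n^+)+\chi(\rho_n^-)\geq1$ for $|y|\geq3$. Thus, for unit vectors $u_k\in\Ran E_H(\Gamma)$ tending weakly to $0$,
\begin{equation}\label{inout}
\liminf_{k\to\infty}\sum_n\big((\Phi_n^+(R)+\Phi_n^-(R))u_k,u_k\big)\geq1 .
\end{equation}
For a normalized eigenvector $u$, letting $\tau\to\infty$ in \eqref{mono2} gives $(\Phi_n^\pm(R)u,u)\leq\omega_1(R)$. So \eqref{inout} excludes an infinite orthonormal sequence of eigenvectors in $\Ran E_H(\Gamma)$.

Now let $u\in E_H(\Gamma)\HH_{\rm c}(H)$ with $\|u\|=1$. By Wiener's theorem there are $t_k\to\infty$ such that $u_k=u(t_k)\to0$ weakly. By \eqref{mono2} with $t=\tau=t_k$, we have $\limsup_k(\Phi_n^-(R)u_k,u_k)\leq\omega_1(R)$. Hence $\sum_n(\Phi_n^+(R)u_k,u_k)\geq1-C\omega_1(R)$ for large $k$. Fix such a $k$ and apply \eqref{mono2} with the upper sign. Since $R+c(t-t_k)\geq ct/2$ for large $t$, we obtain
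\[
\liminf_{t\to\infty}(\Phi(t)u(t),u(t))\geq1-C\omega_1(R).
\]
Letting $R\to\infty$ proves (2).

\underline{Step 4}: Proof of (3). The operators $e^{iS(t,D)}(e_n\cdot x/t)e^{-iS(t,D)}=e_n\cdot(x+\nabla_\xi S(t,D))/t$ converge to $e_n\cdot v(D)$ in the strong resolvent sense. By \eqref{cone}, $e_n\cdot v\geq3c$ on $\supp g_n$. Therefore $1_{\{e_n\cdot x\leq ct\}}e^{-iS(t,D)}g_n(D)u\to0$. As $\chi(\rho_n^+(2x/(ct)))=1$ for $e_n\cdot x\geq ct$, (3) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{The time-dependent problem}

\begin{prop}\label{key}
Let $h\in B^s_{\infty,2}$ be real, let $a>0$, and let $S$ be as in Proposition \ref{HJ}. Then
\[
\Omega_h=\slim_{t\to+\infty}e^{iS(t,\cdot)}FU_h(t):\HH\to L^2(\T^d)
\]
exists and is unitary.
\end{prop}

\begin{proof}
We write $S(\xi)=S(t,\xi)$. By \eqref{Vhat} and \eqref{HJeq}, the function $w(t)=e^{iS}FU_h(t)u$ solves $i\partial_tw=Gw$, where
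\[
Gw(\xi)=r_t(\xi)w(\xi)+\int\hat V_t(\eta)\Big[e^{i(S(\xi)-S(\xi-\eta))}w(\xi-\eta)-e^{i\eta\cdot\nabla S(\xi)}w(\xi)\Big]d\eta .
\]
The operator $G=G(t)$ is self-adjoint on $L^2(\T^d)$, and it is bounded and norm continuous on $H^1(\T^d)$. Fix $w_0\in C^\infty(\T^d)$ and $T\geq T_0$, and let $w(t)$, $t\geq T$, be the solution with $w(T)=w_0$. The constants below may depend on $w_0$, but not on $T$.

\underline{Step 1}: The first moment. We have $[\partial_k,G]w=(\partial_kr_t)w+i\int\hat V_t(\eta)B_\eta\,d\eta$, where
\[
B_\eta=(\partial_kS(\xi)-\partial_kS(\xi-\eta))e^{i(S(\xi)-S(\xi-\eta))}w(\xi-\eta)-(\eta\cdot\nabla\partial_kS)\,e^{i\eta\cdot\nabla S}w(\xi).
\]
By \eqref{S1},
\[
\|B_\eta\|\lesssim|\eta|^2\kappa L^3\|w\|+|\eta|\kappa L^2\big(|\eta|^2\kappa L^2\|w\|+|\eta|\|\nabla w\|\big).
\]
Since $t^{-2-\e}L^2=1/t$, \eqref{Vhat} and \eqref{rt} give $\|[\partial_k,G]w\|\lesssim(\kappa/t)(\|\nabla w\|+L\|w\|)$. By \eqref{gron},
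\begin{equation}\label{moment}
\|\nabla w(t)\|\lesssim\kappa L .
\end{equation}

\underline{Step 2}: A bilinear estimate. Put $\nu(\psi)=\kappa\|\psi\|+L^{-1}\|\nabla\psi\|$. We claim that, for all $w,\psi\in H^1(\T^d)$,
\begin{equation}\label{bilin}
(-iGw,\psi)=-\int w\,b\cdot\nabla\bar\psi-\int\Big(\frac12\dv b+ir_t\Big)w\bar\psi+O\Big(\frac{\nu(w)\nu(\psi)}t\Big).
\end{equation}
We may assume that $w$ and $\psi$ are smooth. Let
\[
Z_\eta(\tau)=\int e^{i\eta\cdot\nabla S(\xi)}w(\xi-\tau\eta/2)\,\bar\psi(\xi+\tau\eta/2)\,d\xi .
\]
Since $S(\xi+\eta/2)-S(\xi-\eta/2)=\eta\cdot\nabla S(\xi)+O(|\eta|^3\kappa L^3)$, we have
\[
((G-r_t)w,\psi)=\int\hat V_t(\eta)\big(Z_\eta(1)-Z_\eta(0)\big)d\eta+O(\kappa Lt^{-2})\|w\|\|\psi\| .
\]
The linear term of the Taylor expansion in $\tau$ is
\[
\int\hat V_t(\eta)Z_\eta'(0)\,d\eta=\frac i2\int b\cdot(\bar\psi\nabla w-w\nabla\bar\psi).
\]
In $Z_\eta''$ we integrate by parts once in the terms containing second derivatives of $w$ or $\psi$. This yields
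\[
|Z_\eta''|\lesssim|\eta|^2\|\nabla w\|\|\nabla\psi\|+|\eta|^3\kappa L^2\big(\|\nabla w\|\|\psi\|+\|w\|\|\nabla\psi\|\big).
\]
Now \eqref{Vhat} and $L/t\lesssim\kappa$ prove \eqref{bilin}.

\underline{Step 3}: Fractional regularity. Let $K$ be the probability density on $\R^d$ proportional to $\jap\eta^{-d-3}$, and let $K_\lambda=\lambda^dK(\lambda\,\cdot)$. Then $|\eta||\nabla K_\lambda|\lesssim K_\lambda$. Set
\[
m_\lambda(t)=\|w\|^2-(w,K_\lambda*w)=\frac12\int K_\lambda(\eta)\|w(\cdot+\eta)-w\|^2d\eta .
\]
In terms of the Fourier coefficients $w_y$ of $w$,
\begin{equation}\label{mfour}
m_\lambda\asymp\sum_{y\in\Z^d}\min(1,|y|^2/\lambda^2)|w_y|^2 .
\end{equation}
We apply \eqref{bilin} with $\psi=K_\lambda*w$. By \eqref{moment}, $\nu(\psi)\leq\nu(w)\lesssim\kappa$. As $\nabla K_\lambda$ is odd, we obtain
\begin{equation}\label{mder}
m_\lambda'=I_1+I_2+O(\kappa^2/t),
\end{equation}
where
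\begin{align*}
I_1&=\int_{\T^d}\int_{\R^d}(b(\xi)-b(\xi-\eta))\cdot\nabla K_\lambda(\eta)\re\big(w(\xi)\bar w(\xi-\eta)\big)\,d\eta\,d\xi,\\
I_2&=\re\int_{\T^d}(\dv b+2ir_t)\,w\,(K_\lambda*\bar w)\,d\xi .
\end{align*}
Replace $\bar w(\xi-\eta)$ in $I_1$ and $K_\lambda*\bar w$ in $I_2$ by $\bar w(\xi)$. By \eqref{b} and \eqref{rt}, the error is $O(\kappa m_\lambda^{1/2}/t)$. What remains is
\[
\int|w|^2(\dv b-K_\lambda*\dv b)=\int(|w|^2-K_\lambda*|w|^2)\dv b=O(\kappa m_\lambda^{1/2}/t).
\]
Thus $m_\lambda'\lesssim(\kappa/t)(m_\lambda^{1/2}+\kappa)$.

Suppose $\lambda\leq L(t)$, and put $T_\lambda=\max(T,\lambda^s)$. We integrate from $T_\lambda$, estimate the maximum of $m_\lambda$ on $[T_\lambda,t]$, and use \eqref{kappa}. This gives
\[
m_\lambda(t)^{1/2}\lesssim m_\lambda(T_\lambda)^{1/2}+\kappa(t)(t/T_\lambda)^\delta .
\]
If $T_\lambda=\lambda^s$, the first term is $\lesssim\kappa(\lambda^s)$ by \eqref{moment} and \eqref{mfour}. If $T_\lambda=T$, it is $\lesssim\min(1,\lambda^{-1})\leq\lambda^{-\theta/2}$. By \eqref{kappa}, \eqref{kappa2} and $s\delta\leq\theta/2$, we get $m_\lambda(t)^{1/2}\lesssim\kappa(L/\lambda)^{\theta/2}$ in both cases. For $\lambda\geq L(t)$ the same bound follows from \eqref{moment}. Taking $\lambda=1/|\eta|$ in \eqref{mfour}, we conclude that
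\begin{equation}\label{frac}
\|w(t,\cdot+\eta)-w(t)\|\lesssim\kappa(L|\eta|)^{\theta/2},\qquad\eta\in\R^d,\ t\geq T .
\end{equation}

\underline{Step 4}: The oscillating terms. Let $g=\dv b$ or $g=r_t$. Then $g$ has mean zero and
\[
\|\Delta_jg\|_\infty\lesssim\frac\kappa t\min\big(1,(2^j/L)^\theta\big).
\]
For $\dv b$ this follows from \eqref{b}. For $r_t$ it follows from \eqref{rt}, since $\Delta_jr_t=0$ if $2^{j+1}\leq L$. Suppose that $\|\psi\|\lesssim1$ and that $\psi$ also satisfies \eqref{frac}. Then $\|(1-\Pi_\lambda)(w\bar\psi)\|_{L^1}\lesssim\kappa(L/\lambda)^{\theta/2}$, and hence
\begin{equation}\label{square}
\begin{split}
\Big|\int gw\bar\psi\Big|&=\Big|\sum_j\int(\Delta_jg)(1-\Pi_{2^{j-2}})(w\bar\psi)\Big|\\
&\lesssim\frac{\kappa^2}t\sum_j\min(2^j/L,L/2^j)^{\theta/2}\lesssim\frac{\kappa^2}t .
\end{split}
\end{equation}

\underline{Step 5}: Convergence. By \eqref{square} with $\psi=K_\lambda*w$, we have $|I_2|\lesssim\kappa^2/t$. The H\"older bound in \eqref{b} gives $|I_1|\lesssim(\kappa/t)(\lambda/L)^\theta$. For $\lambda^s\geq T$ we use \eqref{moment} on $[T,\lambda^s]$ and integrate \eqref{mder} on $[\lambda^s,\infty)$. The result is
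\[
\sup_{t\geq T}m_\lambda(t)\lesssim\kappa(\lambda^s)+\int_{\lambda^s}^\infty\kappa^2\frac{dt}t\longrightarrow0\qquad(\lambda\to\infty).
\]
By \eqref{mfour}, the set $\{w(t)\}_{t\geq T}$ is precompact in $L^2(\T^d)$.

A fixed $\psi\in C^\infty(\T^d)$ satisfies \eqref{frac} and $\nu(\psi)\lesssim\kappa$, by \eqref{kappa2}. So \eqref{bilin}, \eqref{b} and \eqref{square} give
\begin{equation}\label{weak}
\Big|\frac d{dt}(w(t),\psi)\Big|\lesssim t^{-1-\e}+\kappa^2/t\lesssim\kappa^2/t .
\end{equation}
Thus $w(t)$ converges weakly, and hence strongly. By density, $\Omega_h$ exists and is an isometry.

Finally, take $\psi=w_0$ in \eqref{weak}. Since $\|w(\infty)\|=\|w_0\|$,
\[
\|w(\infty)-w_0\|^2=2\re(w_0-w(\infty),w_0)\lesssim\int_T^\infty\kappa^2\frac{dt}t .
\]
The vector $w(\infty)$ belongs to $\Ran\Omega_h$ for every $T$. Letting $T\to\infty$, we see that $w_0\in\Ran\Omega_h$. So $\Omega_h$ is unitary.
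\end{proof}

\subsection{Existence and the properties i)--iv)}
First fix a compact set $\Gamma\subset\R\setminus\mathcal T$, and consider $t\to+\infty$. A partition of unity gives a real $h\in B^s_{\infty,2}$ equal to $h_0$ near $h_0^{-1}(\Gamma)$. Take $\Phi$ and $a$ from Proposition \ref{red}, which also gives the assertion on eigenvalues. Take $S$ from Proposition \ref{HJ}. By \eqref{S2}, $\nabla_\xi S/t\to v$ uniformly.

For $u\in\Ran E_{H_0}(\Gamma)$, Propositions \ref{red} and \ref{key} show that
\[
e^{itH}e^{-iS(t,D)}u=e^{itH}\Phi(t)U_h(t)\Omega_h^*Fu+o(1)
\]
converges. The limit $W^+u$ clearly satisfies ii) and iv). By \eqref{S2}, $S(t+\tau,\cdot)-S(t,\cdot)\to\tau h$ uniformly for each $\tau$, which gives i). Since $h_0$ is $C^1$ without critical points near $h_0^{-1}(\Gamma)$, the operator $H_0$ is absolutely continuous on $\Ran E_{H_0}(\Gamma)$. Hence $\Ran W^+\subset E_H(\Gamma)\HH_{\rm ac}(H)$.

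Conversely, let $u\in E_H(\Gamma)\HH_{\rm c}(H)$. The same propositions give the existence of
\[
\tilde Wu=\lim_{t\to\infty}e^{iS(t,D)}e^{-itH}u=\lim_{t\to\infty}e^{iS(t,D)}\Phi(t)e^{-itH}u .
\]
As above, $\tilde W$ intertwines $H$ and $h(D)$. The second expression shows that $F\tilde Wu$ is supported in $\{h=h_0\}$. Thus $\tilde Wu\in\Ran E_{H_0}(\Gamma)$ and $u=W^+\tilde Wu$, which proves iii). By i), the same statements hold for Borel subsets of $\Gamma$. For $t\to-\infty$ we apply all this to $-H_0$ and $-H$, which defines $S$ for large negative $t$.

Next we construct $\varphi$. Split $h_0^{-1}(\Gamma)$ into finitely many Borel sets $E$, each contained in a small cube $Q$ on which $h=h_0$ and some $\partial_jh$ does not vanish. After permuting and reflecting coordinates, we may assume $\partial_1h>0$ on $Q$. For $\xi\in E$ and $x_1\geq X_0$, let $\varphi$ be the phase of Proposition \ref{Jprop}. For $x_1\leq-X_0'$, take the phase given by the same proposition for $(-h,-V_L)$, with the first coordinate reflected. For the remaining $x_1$ put $\varphi=x\cdot\xi$. On $\Ran1_E(D)$, the last part of $J$ is the multiplication by $1_{\{-X_0'<x_1<X_0\}}$. It sends $e^{-itH_0}u$ to a vector tending to $0$, because $\partial_1h>0$ on $Q$ (see Step 4 in the proof of Proposition \ref{red}). Hence $JE_{H_0}(\Gamma)$ is bounded and
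\[
\slim_{t\to\pm\infty}\big(Je^{-itH_0}-e^{-iS(t,D)}\big)E_{H_0}(\Gamma)=0 .
\]

Finally, write $\R\setminus\mathcal T$ as a locally finite disjoint union of intervals $\Gamma_n\Subset\R\setminus\mathcal T$. For $\xi\in h_0^{-1}(\Gamma_n)$, define $\varphi$ and $S$ by the above construction for $\overline{\Gamma_n}$, and set them equal to $0$ wherever they remain undefined. Every $\Gamma\Subset\R\setminus\mathcal T$ meets only finitely many $\Gamma_n$, and the corresponding ranges are orthogonal by i). This completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec4}

In this section $d\geq2$ and $V=V_L=\jap x^{-\e}$. We first fix $a>0$. By \eqref{Vcomm}, for Lipschitz $g$ the operators $U_h(t)^*g(D)U_h(t)$ converge in norm, uniformly in the real continuous function $h$. Hence there is a measure $\mu_{h,u}$ of mass $\|u\|^2$ such that
\[
\int g\,d\mu_{h,u}=\lim_{t\to+\infty}(g(D)U_h(t)u,U_h(t)u),\qquad g\in C(\T^d).
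\]
It is weakly continuous in $h\in C(\T^d)$, and continuous in $u$ for the total variation norm. If $h$ is smooth, then $d\mu_{h,u}=|\Omega_hu|^2d\xi$ by Proposition \ref{key}. For a closed cube $Q$ we set
\[
\mathcal A(h,u)=\inf_{0<g\in C(\T^d)}\frac12\Big(\int g\,d\mu_{h,u}+\int_Qg^{-1}d\xi\Big).
\]
This is upper semicontinuous in $h$. By the inequality of arithmetic and geometric means, it dominates the integral over $Q$ of the square root of the absolutely continuous density of $\mu_{h,u}$. In particular, $\mathcal A(h,u)=0$ implies that $\mu_{h,u}$ is singular on $Q$. For smooth $h$,
\[
\mathcal A(h,u)=\|\Omega_hu\|_{L^1(Q)} .
\]
To see this, let $g$ approximate the function equal to $|\Omega_hu|^{-1}$ on $Q$ and to $0$ elsewhere, truncated to the range $[1/N,N]$, and let $N\to\infty$.

\subsection{The effect of one oscillation}
Let $\Lambda\to\infty$ along the powers of $2$, and put $T=\Lambda^s$, so that $\Lambda^2=T^{1+\e}$.

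\begin{lem}\label{cube}
There are $c_1,\gamma_0>0$, depending only on $a,\e,d$, with the following property. Let $h$ be real and smooth, and affine on a closed cube $R$ with gradient $v$, where $2a<|v|<1/a$. Let $0<\gamma\leq\gamma_0$. Suppose that $m=m_\Lambda\in\Z^d$ and the real smooth functions $p=p_\Lambda$ satisfy
\begin{gather*}
|m|=\Lambda+O(1),\qquad m\cdot v=O(1),\\
\|p\|_\infty\leq\gamma/T,\qquad\|\nabla p\|_\infty\leq2\gamma\Lambda/T,\qquad p=\gamma T^{-1}\cos(m\cdot\xi)\ \text{ on }R .
\end{gather*}
Then, for every $w\in L^2(R)$,
\[
\limsup_{\Lambda\to\infty}\|\Omega_{h+p}\Omega_h^*w\|_{L^1(\T^d)}\leq(1-c_1^2\gamma^2)^{1/4}|R|^{1/2}\|w\| .
\]
\end{lem}

\begin{proof}
Below, $C$ depends only on $a,\e,d$, and $o(1)$ refers to $\Lambda\to\infty$.

\underline{Step 1}: The unperturbed motion. Let $\psi$ be smooth and supported in the interior of $R$, with $\|\psi\|=1$. For $n\in\{0,\pm1\}$ define $\phi_n(t)$ by
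\[
F\phi_n(t)=e^{-i(\beta_n(t)+th(\xi)+nm\cdot\xi)}\psi,\qquad\beta_n(t)=\int_1^tV_\tau(\tau v+nm)\,d\tau .
\]
Then $\|(x-tv-nm)\phi_n(t)\|=\|\nabla\psi\|$, and therefore
\begin{equation}\label{phin}
\|U_h(t')U_h(t)^*\phi_n(t)-\phi_n(t')\|\leq Ct^{-\e}\|\nabla\psi\|,\qquad t'\geq t .
\end{equation}
In particular, $u=\lim U_h(t)^*\phi_0(t)$ exists, and $\Omega_hu=\lim e^{i(S-th-\beta_0)}\psi$. The last limit exists for all such $\psi$, so it equals $\psi$ times a fixed function of modulus one. Hence it suffices to prove the lemma for $w=\Omega_hu$. We put $\tilde w=\Omega_{h+p}u$.

\underline{Step 2}: Times up to $t_1=MT$. Here $M\geq1$ will be fixed later, and $\gamma M\leq1$. We expand $U_{h+p}(t_1)u$ to first order in $p$; the remainder has norm at most $(\gamma M)^2$. We have
\[
p(D)\phi_0(t)=\frac\gamma{2T}\sum_{n=\pm1}e^{i(\beta_n-\beta_0)(t)}\phi_n(t).
\]
By \eqref{phin}, the terms of order at most one add up to
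\[
\Big(1+\sum_{n=\pm1}k_ne^{-inm\cdot D}\Big)\phi_0(t_1)+o(1),
\]
where
\[
k_n=-\frac{i\gamma}{2T}\int_1^{t_1}\exp\Big(-i\int_t^{t_1}\big(V_\tau(\tau v+nm)-V_\tau(\tau v)\big)d\tau\Big)dt .
\]
Let $\tau=T\sigma$ with $\sigma$ in a compact subset of $(0,\infty)$. For large $\Lambda$, we have $V_\tau=V$ at both points. Since $T\ll\Lambda^2\ll T^2$, we also have $|\tau v\pm m|^2-|\tau v|^2=\Lambda^2(1+o(1))$. Thus
\[
T\big(V_\tau(\tau v\pm m)-V_\tau(\tau v)\big)\to-\frac\e2(|v|\sigma)^{-2-\e}
\]
uniformly. By dominated convergence, both $k_{\pm1}$ tend to
\[
k=-\frac{i\gamma}2\int_0^Me^{i\alpha(\sigma^{-1-\e}-M^{-1-\e})}d\sigma,\qquad\alpha=\frac{\e|v|^{-2-\e}}{2(1+\e)} .
\]
We have $|2\re k-\gamma I|\leq C\gamma M^{-\e}$, where
\[
I=\int_0^\infty\sin(\alpha\sigma^{-1-\e})\,d\sigma=\frac{\alpha^{1/(1+\e)}}{1+\e}\int_0^\infty y^{-1-\frac1{1+\e}}\sin y\,dy .
\]
The last integral is positive because its weight is decreasing. So $I\geq1/C$.

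Let $\tilde u(t)$, $t\geq t_1$, evolve under $(h+p)(D)+V_t$ from
\[
\tilde u(t_1)=(1+2k\cos(m\cdot D))\phi_0(t_1).
\]
Then $\|\tilde u\|\leq2$ and $\|U_{h+p}(t)u-\tilde u(t)\|\leq(\gamma M)^2+o(1)$. Put $z(t)=(e^{im\cdot D}\tilde u(t),\tilde u(t))$. By the Riemann--Lebesgue lemma, $z(t_1)=2\re k+o(1)$.

\underline{Step 3}: Times after $t_1$. Let $g(\xi)=(1+T^\e\operatorname{dist}(\xi,R))^N$ with an integer $N\geq1/\e$. Then $|g(\xi)/g(\xi-\eta)-1|\leq(1+T^\e|\eta|)^N-1$. By \eqref{Vhat},
\[
\|[V_t,g(D)]g(D)^{-1}\|\lesssim T^\e t^{-1-\e},\qquad t\geq T .
\]
Gronwall's lemma gives $\|g(D)\tilde u(t)\|\lesssim1$ for $t\geq t_1$. Since $\nabla h-v$ is smooth and vanishes on $R$, we have $|\nabla h-v|\lesssim\operatorname{dist}(\xi,R)^N\leq T^{-1}g$. Hence, for large $\Lambda$,
\[
\|(\nabla(h+p)(D)-v)\tilde u(t)\|\leq C\gamma\Lambda/T .
\]
The operator on the left is the Heisenberg derivative of $x-tv$. Also $\|(x-t_1v)\tilde u(t_1)\|\leq C\gamma M\Lambda$ for large $\Lambda$. Therefore
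\[
\|(x-tv)\tilde u(t)\|\leq C\gamma\Lambda t/T,\qquad t\geq t_1 .
\]
Now $[V_t,e^{im\cdot D}]=e^{im\cdot D}(V_t(x-m)-V_t(x))$. The function in parentheses is real and has Lipschitz constant at most $C\Lambda t^{-2-\e}$. If $\omega(t)\in\R$ is its value at $x=tv$, then
\[
|z'-i\omega z|\leq C\gamma\Lambda^2T^{-1}t^{-1-\e}=C\gamma T^\e t^{-1-\e}.
\]
Thus $|z(\infty)|\geq|z(t_1)|-C\gamma M^{-\e}$. Combining this with Step 2, we find
\[
\Big|\int e^{im\cdot\xi}|\tilde w|^2d\xi\Big|\geq\gamma(I-CM^{-\e})-C(\gamma M)^2-o(1).
\]
We fix $M$ large and then $\gamma_0$ small. The right-hand side is then at least $c_1\gamma$ for large $\Lambda$, with $c_1\gamma_0<1$.

\underline{Step 4}: Conclusion. Put $G=1-c_1\gamma\cos(m\cdot\xi-\theta_\Lambda)$, where $\theta_\Lambda$ is the argument of the last integral. Then $\int G|\tilde w|^2\leq1-c_1^2\gamma^2$. Let $R'$ be an open neighborhood of $R$. Since $\|p\|_\infty\to0$, the measures $|\tilde w|^2d\xi$ converge weakly to $|\psi|^2d\xi$, and so $\|\tilde w\|_{L^2(\T^d\setminus R')}\to0$. Moreover $\int_{R'}G^{-1}\to|R'|(1-c_1^2\gamma^2)^{-1/2}$. The Schwarz inequality gives
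\[
\limsup_{\Lambda\to\infty}\|\tilde w\|_{L^1}\leq(1-c_1^2\gamma^2)^{1/4}|R'|^{1/2},
\]
and we let $R'$ shrink to $R$.
\end{proof}

\subsection{Iteration}
Fix $a$, $Q$ and $u$, and let
\[
\mathcal O=\{h\in X\mid2a<|\nabla h|<1/a\text{ on }Q\}.
\]
This set is open, because $X\subset C^1$ continuously.

\begin{lem}\label{dense}
The set $\{h\in\mathcal O\mid\mathcal A(h,u)=0\}$ is a dense $G_\delta$ subset of $\mathcal O$.
\end{lem}

\begin{proof}
Let $h\in\mathcal O$ be smooth, let $0<\gamma\leq\gamma_0$ and $\eta>0$, and put $\beta=(1-c_1^2\gamma^2)^{1/4}$.

\underline{Step 1}: Flattening. Let $\Theta:\R^d\to\R^d$ be smooth and $2\pi\Z^d$-periodic, with $\Theta(y)=y$ on $[-\pi+\eta,\pi-\eta]^d$. For $N\in\mathbb N$ set
\[
\xi_N=\xi-\Theta(N\xi)/N,\qquad h^N(\xi)=h(\xi_N)+\nabla h(\xi_N)\cdot(\xi-\xi_N).
\]
Then $h^N$ is affine on each of the disjoint cubes $N^{-1}(2\pi l+[-\pi+\eta,\pi-\eta]^d)$, $l\in\Z^d$. By Taylor's formula, $h-h^N=N^{-2}E_N(\xi,N\xi)$, where $E_N$ is bounded in $C^\infty(\T^d\times\T^d)$. Expanding $E_N$ in a Fourier series, we get $|h-h^N|_s\lesssim N^{s-2}$. Thus $h^N\to h$ in $X$.

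Fix $N$ so large that $h^N\in\mathcal O$ and $\mathcal A(h^N,u)\leq\mathcal A(h,u)+\eta$. Let $\tilde Q_i$ be those of the above cubes that are contained in $Q$, and let $v_i$ be the gradient of $h^N$ on $\tilde Q_i$. Choose closed cubes $Q_i$ in the interior of $\tilde Q_i$. For large $N$ we can arrange that $|Q\setminus\bigcup Q_i|\lesssim\eta$.

\underline{Step 2}: Adding oscillations. Take smooth $0\leq\chi_i\leq1$ supported in $\tilde Q_i$ and equal to $1$ on $Q_i$. Since $d\geq2$, there are unit vectors $e_i\perp v_i$. Let $m_i\in\Z^d$ be a point nearest to $\Lambda e_i$, and set
\[
p=\gamma\Lambda^{-s}\sum_i\chi_i(\xi)\cos(m_i\cdot\xi).
\]
Subdivide the $Q_i$ into small cubes $R$, and write $w=\Omega_{h^N}u=\sum_R1_Rw+w'$. We apply Lemma \ref{cube} to each $1_Rw$, and the upper semicontinuity of $\mathcal A$ to the vector $\Omega_{h^N}^*w'$. This gives
\[
\limsup_{\Lambda\to\infty}\mathcal A(h^N+p,u)\leq\beta\sum_R|R|^{1/2}\|w\|_{L^2(R)}+\|w'\|_{L^1(Q)} .
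\]
The left-hand side does not depend on the subdivision. As the mesh tends to $0$, the sum tends to $\|w\|_{L^1(\bigcup Q_i)}$, because the averages of $|w|^2$ over the cubes converge to $|w|^2$ in $L^1$. Also $\|w'\|_{L^1(Q)}\lesssim\eta^{1/2}\|u\|$. Hence
\begin{equation}\label{gain}
\limsup_{\Lambda\to\infty}\mathcal A(h^N+p,u)\leq\beta\mathcal A(h,u)+\eta+C\eta^{1/2}\|u\| .
\end{equation}

The Fourier coefficients of $p$ outside the shell $\Lambda/2<|y|<2\Lambda$ are $O((\Lambda+|y|)^{-\infty})$. Only three blocks $\Delta_j$ meet this shell, and $\|p\|_\infty\leq\gamma\Lambda^{-s}$. So, for every fixed $\tilde h\in X$, $2<q<\infty$ and $\sigma<s$,
\begin{equation}\label{cost}
\limsup_{\Lambda\to\infty}\|\tilde h+p\|_{s,q}^q\leq\|\tilde h\|_{s,q}^q+(C_d\gamma)^q,\qquad\lim_{\Lambda\to\infty}|p|_\sigma=0,
\end{equation}
where $C_d$ depends only on $d$ and $\vartheta$.

\underline{Step 3}: Repetition. Smooth functions are dense in $X$. A basic neighborhood of a smooth $h\in\mathcal O$ has the form
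\[
\{h'\mid\|h'-h\|_{s,q}<r,\ |h'-h|_\sigma<r\}\subset\mathcal O
\]
with $q>2$ and $\sigma<s$. Since $q>2$, we can choose $\gamma$ and an integer $n$ such that $n(C_d\gamma)^q<r^q/2$ while $\beta^n$ is as small as we wish. We perform Steps 1 and 2 $n$ times, each time with $\eta$ small, then $N$ large, then $\Lambda$ large. By \eqref{cost}, all the functions obtained stay in the neighborhood. By \eqref{gain}, the final value of $\mathcal A$ is arbitrarily small. Thus the open sets $\{h\in\mathcal O\mid\mathcal A(h,u)<1/l\}$, $l\in\mathbb N$, are dense in $\mathcal O$, and Baire's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We apply Lemma \ref{dense} to all rational $a$, all rational cubes $Q$, and a countable dense set of vectors $u$. We obtain a residual set of $h_0\in X$ such that, for every rational $a>0$ and every $u\in\HH$, the measure $\mu_{h_0,u}$ is singular on $\{2a<|\nabla h_0|<1/a\}$. For each $l$, the condition $|\mathcal T_0|<1/l$ is open in $C^1$, and it holds for smooth $h_0$ by Sard's theorem. So we may also assume that $|\mathcal T_0|=0$ and that $h_0$ is non-constant.

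Let $W^+$ be as in the theorem, and let $u=W^+u_0$ with $u_0\in\Ran E_{H_0}(\Gamma)$. By i), $u\in E_H(\Gamma)\HH_{\rm ac}(H)$. Proposition \ref{red} with $h=h_0$ shows that $u'=\lim U_{h_0}(t)^*e^{-itH}u$ exists if $a$ is small enough. We take $a$ rational and so small that $2a<|\nabla h_0|<1/a$ on $h_0^{-1}(\overline\Gamma)$. By iv),
\[
\int g\,d\mu_{h_0,u'}=(W^+g(D)u_0,u)=\int g\,Fu_0\,\overline{F(W^+)^*u}\,d\xi,\qquad g\in C(\T^d).
\]
So $\mu_{h_0,u'}$ is absolutely continuous and supported in $h_0^{-1}(\overline\Gamma)$, where it is also singular. Its mass $\|u\|^2$ is therefore zero, and $W^+=0$.

The antiunitary map $u[x]\mapsto\overline{u[-x]}$ commutes with $H$ and with $g(D)$ for real $g$, and it reverses time. This reduces the case of $W^-$ to that of $W^+$.
\end{proof}

\appendix
\section{Classical mechanics and the construction of $S$}\label{appA}

\begin{proof}[Proof of Proposition \ref{HJ}]
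We solve \eqref{HJeq} with $S(T_0,\cdot)=0$ along the characteristics
\[
\dot q=\nabla h_t(p),\qquad\dot p=-\nabla V_t(q),\qquad(q,p)(T_0)=(0,\zeta).
\]
The solution exists and is smooth as long as $\zeta\mapsto p(t)$ is a diffeomorphism of $\T^d$. In that case $q(t)=\nabla S(t,p(t))$ and $\dot p=-b(t,p)$.

\underline{Step 1}: Existence. The matrix $M(t)=\nabla^2S(t,p(t))$ satisfies
\[
\dot M=\nabla^2h_t(p)+M\,\nabla^2V_t(q)\,M,\qquad M(T_0)=0 .
\]
We have $|\nabla^2h_t|\lesssim\kappa L^2/t$, $|\nabla^2V_t|\lesssim1/(tL^2)$ and $\int_{T_0}^t\kappa L^2\,d\tau/\tau\lesssim\kappa L^2$. Hence there is $C_1$, independent of $T_0$, such that the bound $|M|\leq2C_1\kappa L^2$ on $[T_0,t]$ implies
\[
|M(t)|\leq\Big(C_1+CC_1^2\sup_{\tau\geq T_0}\kappa(\tau)\Big)\kappa L^2 .
\]
For large $T_0$, continuity gives $|M|\leq2C_1\kappa L^2$ on the whole interval of existence. The matrix $\partial_\zeta p$ solves the linear equation $\dot Y=-\nabla^2V_t(q)MY$, so it cannot become singular in finite time. A local diffeomorphism of $\T^d$ homotopic to the identity is a diffeomorphism. Thus $S$ exists for all $t\geq T_0$. The first two bounds in \eqref{b} follow. So does \eqref{S2}, since $\partial_t\nabla S=\nabla h_t+(\nabla^2S)b$ and $|b|\lesssim L^{-2}$.

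\underline{Step 2}: Derivatives in $\xi$. We use induction on $n=|\beta|\geq3$. By \eqref{HJeq}, $(\partial_t-b\cdot\nabla)\partial^\beta S$ is the sum of $\partial^\beta h_t$ and of terms
\[
(\nabla^lV_t)(\nabla S)[\partial^{\beta_1}\nabla S,\dots,\partial^{\beta_l}\nabla S],\qquad l\geq2,\quad\beta_i\neq0,\quad\textstyle\sum\beta_i=\beta .
\]
Derivatives of $S$ of order $n$ occur only for $l=2$, with coefficients $O(\kappa/t)$. All other terms are $O(t^{-\e-l}\kappa^lL^{n+l})=O(\kappa L^n/t)$. Applying \eqref{gron} along the characteristics gives the first estimate in \eqref{S1}.

\underline{Step 3}: Derivatives in $t$. We prove the second estimate in \eqref{S1} by induction on $k$. For $k+|\beta|\geq1$, apply $\partial_t^k\partial_\xi^\beta$ to \eqref{HJeq}. The contribution of $h_t$ is $O(L^{|\beta|-k-1})$, by \eqref{ht} and the boundedness of $\nabla h_t$. A term containing $\partial_t^{k_0}\nabla^lV_t$, where $k_0+l\geq1$, is bounded by a constant times
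\[
t^{-\e-k_0-l}L^{|\beta|+l-(k-k_0)}\leq L^{|\beta|-k}\,t^{-1-\e}L=L^{|\beta|-k-1}.
\]

\underline{Step 4}: The H\"older bound. Since $\|\nabla b\|_\infty\lesssim\kappa/t$, two characteristics satisfy $|p(\tau)-\tilde p(\tau)|\lesssim(t/\tau)^\delta|p(t)-\tilde p(t)|$ for $\tau\leq t$. From $\nabla S(t,p(t))=\int_{T_0}^t\nabla h_\tau(p(\tau))\,d\tau$ we obtain
\[
[\nabla S(t,\cdot)]_{1-\theta}\lesssim\int_{T_0}^t\kappa(\tau)L(\tau)^{2-\theta}(t/\tau)^\delta\frac{d\tau}\tau\lesssim\kappa L^{2-\theta}.
\]
Multiplying by $\|\nabla^2V_t\|_\infty\lesssim1/(tL^2)$ gives the last bound in \eqref{b}.
\end{proof}

\section{Proofs of Proposition \ref{Jprop} and Lemma \ref{comm}}\label{appB}

\subsection{Proof of Proposition \ref{Jprop}}
After the Fourier transform in $x'$, the variable $\xi'$ is a parameter, and all estimates below are uniform in it. We drop it and write $x,\xi,v$ for $x_1,\xi_1,\partial_1h$. Let $I$ be the side of $Q$ in the first direction. Choose open intervals $I\Subset I_1\Subset I_2\Subset I_3$ of length less than $2$, with $v\geq c>0$ on $I_3$.

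Put $S^0(t,\xi)=th_t(\xi)$. By \eqref{rt} and \eqref{ht}, $S^0$ satisfies \eqref{S1} and \eqref{S2}, and
\begin{equation}\label{S0}
\|S^0(t,\cdot)-th\|_\infty\lesssim\kappa\to0 .
\end{equation}

\underline{Step 1}: The phase. For large $x$ and $\xi\in I_2$, we define $\Psi(x,\xi)$ as the critical value of
\begin{equation}\label{gen}
(t,\eta)\mapsto x\eta-S(t,\eta)+S^0(t,\xi),
\end{equation}
where $t$ is large and $\eta\in I_3$. The critical point is determined by
\begin{equation}\label{crit}
\partial_\eta S(t,\eta)=x,\qquad\partial_tS(t,\eta)=\partial_tS^0(t,\xi).
\end{equation}
By \eqref{S2}, the first equation has a unique large solution $t=t(x,\eta)\asymp x$, and $\partial_\eta t=O(\kappa L^2)$. After this substitution, the difference of the two sides of the second equation is $h(\eta)-h(\xi)+O(x^{-\e})$. Its derivative in $\eta$ is $v(\eta)+O(\kappa)$, because $\partial_t^2S$ and $\partial_t^2S^0$ are $O(L^{-2})$. So \eqref{crit} has a unique solution $(t,\eta)$. It is smooth in $(x,\xi)$, and $\eta=\xi+O(x^{-\e})$.

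We have $\partial_x\Psi=\eta$ and $\partial_\xi\Psi=\partial_\xi S^0(t,\xi)$. Differentiating \eqref{crit} in $\xi$ gives $\partial_\xi\eta=1+o(1)$ and $\partial_\xi t=O(\kappa L^2)$. Thus, as $x\to\infty$ and with $L=L(x)$,
\begin{equation}\label{Psi1}
\partial_x\Psi=\xi+o(1),\quad\partial_\xi\Psi\asymp x,\quad\partial_x\partial_\xi\Psi=1+o(1),\quad\partial_\xi^2\Psi=o(L^2).
\end{equation}
Now freeze $L$ and use the variables $x/L$, $t/L$, $L\xi$, $L\eta$. In these variables the function \eqref{gen} has bounded derivatives of all orders $\geq2$, and its Hessian determinant in $(t,\eta)$ is $-v(\eta)^2+O(\kappa)$. The implicit function theorem gives
\begin{equation}\label{Psi2}
|\partial_x^k\partial_\xi^l\Psi|\lesssim L(x)^{l-k},\qquad k+l\geq2 .
\end{equation}
We fix $X_0$ so large that these statements hold, with $|\partial_x\partial_\xi\Psi-1|\leq1/2$, for $x\geq X_0$.

\underline{Step 2}: Boundedness. Let $p=s/(s-1)$, $B_n=[n^p,(n+1)^p)\cap[X_0,\infty)$ and $L_n=n^{p-1}$. Then $|B_n|\lesssim L_n$, and $L(x)\asymp L_n$ on $B_n$. Define $A_n:L^2(I_2)\to\ell^2(B_n\cap\Z)$ by
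\[
A_nw[x]=\int_{I_2}e^{i\Psi(x,\xi)}w(\xi)\,d\xi .
\]
If $x_n$ is the left endpoint of $B_n$, then
\[
\Psi(x,\xi)=\Psi(x_n,\xi)+(x-x_n)\partial_x\Psi(x_n,\xi)+R_n(x,\xi),\qquad|\partial_xR_n|\lesssim L_n^{-1}.
\]
With $R_n$ omitted, $A_n$ is uniformly bounded, by the change of variables $\eta=\partial_x\Psi(x_n,\xi)$ and Plancherel's theorem. The formula
\[
e^{iR_n(x,\xi)}=1+\int_{B_n}1_{\{z\leq x\}}\partial_ze^{iR_n(z,\xi)}dz
\]
separates $x$ from $\xi$, and shows that $\sup_n\|A_n\|<\infty$.

Let $\chi\in C_c^\infty(I_2)$ be real and equal to $1$ on $I$, and let $m\geq n+2$. The operator $A_m\chi^2A_n^*$ has the kernel $\int e^{i(\Psi(x,\xi)-\Psi(\tilde x,\xi))}\chi^2d\xi$. The derivative of the phase in $\xi$ is at least $(x-\tilde x)/2\gtrsim L_m(m-n)$. By \eqref{Psi2}, two integrations by parts replace $\chi^2$ by an amplitude $q(x,\tilde x,\xi)$ with
\[
|\partial_x^j\partial_{\tilde x}^kq|\lesssim L_m^{-j}L_n^{-k}(m-n)^{-2},\qquad j,k\leq1 .
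\]
Separating variables in $x$ and $\tilde x$ as above, we get $\|A_m\chi^2A_n^*\|\lesssim(m-n)^{-2}$. By Schur's test, the block matrix $(A_m\chi^2A_n^*)_{m,n}$ is bounded. Hence $J_Q$ is bounded.

\underline{Step 3}: The non-stationary region. By Step 2 and \eqref{S0}, we may assume that $w=Fu$ is smooth and supported in the interior of $Q$. We may also replace $e^{-ith}$ by $e^{\mp iS^0(|t|,\cdot)}$ for $\pm t>0$. So we consider
\[
g_t(x)=\int e^{i(\Psi(x,\xi)\mp S^0(|t|,\xi))}w(\xi)\,d\xi,\qquad x\geq X_0 .
\]
Suppose that $t<0$, or that $x/t\notin[1/C_0,C_0]$ with a large constant $C_0$. Put $\varrho=x+|t|$. The derivative of the phase in $\xi$ is $\gtrsim\varrho$ in modulus, and its derivatives of order $l\geq2$ are $O(L(\varrho)^l)$. Thus $g_t(x)=O((L(\varrho)/\varrho)^N)$ for every $N$. This proves the assertion for $t\to-\infty$. For $t\to+\infty$, it allows us to replace $g_t$ by $\omega(x/t)g_t(x)$, where $\omega\in C_c^\infty((0,\infty))$ equals $1$ on $[1/C_0,C_0]$.

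\underline{Step 4}: The stationary region. For $\eta\in\R$ let
\[
Y_t(\eta)=\iint e^{i(-x\eta+\Psi(x,\xi)-S^0(t,\xi))}\omega(x/t)w(\xi)\,d\xi\,dx .
\]
By Poisson's summation formula, $\sum_{x\in\Z}e^{-ix\eta}\omega(x/t)g_t(x)=\sum_{n\in\Z}Y_t(\eta+2\pi n)$. If $\eta\notin I_1$, the derivative of the phase in $x$ is $\gtrsim\jap\eta$ in modulus. Two integrations by parts in $x/L$ then give $Y_t(\eta)=O(tL^{-2}\jap\eta^{-2})=O(t^{-\e}\jap\eta^{-2})$. It remains to prove that
\begin{equation}\label{stat}
Y_t(\eta)=2\pi e^{-iS(t,\eta)}w(\eta)+o(1)\qquad\text{uniformly in }\eta\in I_1 .
\end{equation}

Given $(t,\eta)$, the equations \eqref{crit} have a solution $(x,\xi)=(x_*,\xi_*)$ with $x_*/t\in[1/C_0,C_0]$ and $\xi_*=\eta+o(1)$. By Step 1, this is a critical point of the phase of $Y_t(\eta)$, with critical value $-S(t,\eta)$. Put $y=(x-x_*)/L$ and $\zeta=L(\xi-\xi_*)$. Then
\[
Y_t(\eta)=e^{-iS(t,\eta)}\iint e^{i\phi_t(y,\zeta)}q_t(y,\zeta)\,dy\,d\zeta .
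\]
Here $\phi_t$ is defined on rectangles exhausting $\R^2$, and it vanishes to second order at the origin. By \eqref{Psi1} and \eqref{Psi2}, its derivatives of order $\geq2$ are bounded, and $\partial_y\partial_\zeta\phi_t\to1$ and $\partial_\zeta^2\phi_t\to0$ uniformly. In particular $|\nabla\phi_t|\gtrsim|(y,\zeta)|$. The amplitude $q_t$ is bounded, its derivatives tend to $0$ uniformly, and $q_t(0)=w(\eta)+o(1)$.

Insert a smooth cutoff to the region $|(y,\zeta)|\lesssim R$. By integration by parts, the error is $O(1/R)$ uniformly in $t$. Along any sequence of parameters with $t\to\infty$, a subsequence of $\phi_t$ converges locally in $C^\infty$ to a function $y\zeta+G(y)$ with $G(0)=0$. The cut-off integral of $e^{i(y\zeta+G(y))}$ tends to $2\pi$ as $R\to\infty$, by Fourier inversion. This proves \eqref{stat}. Therefore $FJ_Qe^{-ith(D)}u-e^{-iS(t,\cdot)}Fu\to0$ in $L^2(\T^d)$. \qed

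\subsection{Proof of Lemma \ref{comm}}
The mean of $g$ contributes nothing, so consider $g_j=\Delta_jg$, for which $\|g_j\|_\infty\lesssim2^{-j\sigma}$ and $\|\nabla g_j\|_\infty\lesssim2^j\|g_j\|_\infty$. With $g_j$ in place of $g$, both operators in the lemma have kernels vanishing for $|x-y|>2^{j+1}$. Up to a constant, their norms are therefore bounded by the supremum of their norms on $\ell^2(B)$, where $B$ runs over cubes of side $2^j$. These involve $G(x/r)$ only within distance $C2^j$ of $B$.

The first operator vanishes for constant $G$. The second vanishes for affine $G$, because $i[g_j(D),x]=(\nabla g_j)(D)$. If $2^j\leq r$, we subtract from $G(x/r)$ its Taylor polynomial of order $0$ or $1$ at a point of $B$. If $2^j>r$, we estimate each term directly. This gives the respective bounds
\[
C2^{-j\sigma}\min(1,2^j/r)\qquad\text{and}\qquad C2^{-j\sigma}\min\big(2^j/r,(2^j/r)^2\big).
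\]
Summing over $j$ proves the lemma. \qed

\end{document}
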